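\documentclass[a4paper]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\TPC}{\mathrm{TPC}^{\mathrm{s}}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\leqpm}{\leq_{\mathrm{m}}^{\mathrm{p}}}
\RedeclareSectionCommand[indent=0pt]{subparagraph}

\title{One Trace per Clause: A Short Proof that Team Path Checking is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\section*{Abstract}
Krebs, Meier, Virtema, and Zimmermann proved that path checking for Linear Temporal Logic (LTL) under synchronous team semantics is PSPACE-complete. We give a short, self-contained proof of their theorem. Our reduction from quantified Boolean formulas turns each clause into a trace of period two, each existential quantifier into $\F$, and each universal quantifier into $\G$. It has no further gadgets, and one induction of a few lines verifies it. We also show that a single atomic proposition suffices for hardness.
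\end{abstract}

\section{Introduction}

Some requirements on a system concern all of its executions at once. An example is the existence of one deadline by which every execution has terminated. Such requirements are known as \emph{hyperproperties}~\cite{CS10}. Krebs, Meier, Virtema, and Zimmermann~\cite{KMVZ18} proposed to specify them by evaluating LTL formulas on sets of traces, called \emph{teams}. In their synchronous semantics, all traces share one clock, and a disjunction divides the team between its two disjuncts.

\subparagraph*{Path Checking}
The main result of~\cite{KMVZ18} is that deciding whether a finite team of ultimately periodic traces satisfies a formula is $\PSPACE$-complete. Most of the work goes into the lower bound, a reduction from quantified Boolean formulas. That reduction stores an assignment in the team. It uses two traces per variable, another one per universal quantifier, three per clause, and four kinds of auxiliary propositions. Universal quantification is simulated by nested until formulas that align traces of periods three and six. The matrix and the two quantifiers each need their own correctness argument. The extended version~\cite{KMVZ24} keeps these gadgets, and we know of no simpler proof in the literature.

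\subparagraph*{Our Contribution}
We do not store the assignment. Instead, the team consists of \emph{the clauses that are not yet satisfied}. A temporal operator picks a point in time, the parity of that time is the value of the current variable, and a disjunction discards the clauses that this value satisfies. At the end no clause may be left. The quantifier prefix $\exists x_1\forall x_2\exists x_3$, for instance, becomes
\[
\F\bigl(x_1\lor\G\bigl(x_2\lor\F(x_3\lor\bot)\bigr)\bigr).
\]
The clock never has to be reset, because both parities lie ahead of every point in time. The two quantifiers are handled by the same argument, and the matrix needs no subformula apart from $\bot$.

Two ingredients come from earlier work. Ebbing and Lohmann~\cite{EL12} proved NP-hardness of model checking for modal dependence logic with one team member per clause and one disjunct per variable, each disjunct absorbing clauses satisfied by its variable. Encoding a truth value by one of two consecutive positions occurs in~\cite{KMVZ18}, and before that in work on team semantics for CTL~\cite{KMV15}. Our new step is to nest the disjuncts and let $\F$ and $\G$ act as the quantifiers. The upper bound is the direct evaluation of the semantics, essentially as in~\cite{KMVZ18}, and we include its proof.

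\section{Preliminaries}

\subparagraph*{Computational Complexity}
Hardness refers to polynomial-time many-one reductions ($\leqpm$). We rely on one external result~\cite{SM73,Sto76}: it is $\PSPACE$-complete to decide whether a closed quantified Boolean formula $Q_1x_1\cdots Q_nx_n\,\chi$ is true, where $n\ge1$, the variables $x_i$ are distinct, $Q_i\in\{\exists,\forall\}$, and $\chi$ is in conjunctive normal form.

\subparagraph*{Traces}
Let $\AP$ be a countably infinite set of atomic propositions; finite sets are treated in Section~\ref{sec:one}. A \emph{trace} is an infinite word $t=t(0)t(1)\cdots$ whose letters are subsets of $\AP$, and a \emph{team} is a set of traces. We write $t[k,\infty)=t(k)t(k+1)\cdots$ and $T[k,\infty)=\{t[k,\infty)\mid t\in T\}$. An \emph{ultimately periodic} trace $uv^\omega$ is given by its finite \emph{prefix} $u$ and its finite non-empty \emph{loop} $v$, with all letters listed explicitly.

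\subparagraph*{Team Semantics for LTL}
Formulas are built from literals $p$ and $\neg p$, for $p\in\AP$, with $\land,\lor,\X,\F,\G,\U,\R$. The synchronous semantics of~\cite{KMVZ18}, the only one considered here, is
\[
\begin{array}{lcl}
T\models p &\text{iff}& p\in t(0)\text{ for all }t\in T,\\
T\models\neg p &\text{iff}& p\notin t(0)\text{ for all }t\in T,\\
T\models\psi\land\varphi &\text{iff}& T\models\psi\text{ and }T\models\varphi,\\
T\models\psi\lor\varphi &\text{iff}& T=T_1\cup T_2\text{ for some }T_1\models\psi\text{ and }T_2\models\varphi,\\
T\models\X\varphi &\text{iff}& T[1,\infty)\models\varphi,\\
T\models\F\varphi &\text{iff}& \exists k\ge0\colon T[k,\infty)\models\varphi,\\
T\models\G\varphi &\text{iff}& \forall k\ge0\colon T[k,\infty)\models\varphi,\\
T\models\psi\U\varphi &\text{iff}& \exists k\ge0\colon\bigl(T[k,\infty)\models\varphi\text{ and }\forall k'<k\colon T[k',\infty)\models\psi\bigr),\\
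T\models\psi\R\varphi &\text{iff}& \forall k\ge0\colon\bigl(T[k,\infty)\models\varphi\text{ or }\exists k'<k\colon T[k',\infty)\models\psi\bigr).
\end{array}
\]
We abbreviate $p\land\neg p$ by $\bot$. This formula holds in the empty team and in no other.

\begin{description}\itemsep0mm
\item[Problem:] Synchronous team path checking ($\TPC$).
\item[Input:] A formula $\varphi$ and a finite team $T$ of ultimately periodic traces.
\item[Question:] Does $T\models\varphi$ hold?
\end{description}

\section{Basic Properties}

The first two items below are standard. The third says that a disjunction with a (shifted) literal just deletes the traces satisfying that literal.

\begin{lemma}\label{lem:basic}
Let $T$ be a team and $\varphi$ a formula.
\begin{enumerate}
\item $\emptyset\models\varphi$.
\item If $T\models\varphi$ and $T'\subseteq T$, then $T'\models\varphi$.
\item Let $\alpha$ be $\X^jp$ or $\X^j\neg p$ with $j\ge0$, and let $S=\{t\in T\mid\{t\}\not\models\alpha\}$. Then $T\models\alpha\lor\varphi$ if and only if $S\models\varphi$.
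\end{enumerate}
\end{lemma}

\begin{proof}
Items 1 and 2 follow by induction on $\varphi$, with literals and conjunctions being immediate. For item~1, use $\emptyset=\emptyset\cup\emptyset$ and $\emptyset[k,\infty)=\emptyset$. For item~2, intersect both parts of a split with $T'$, and use $T'[k,\infty)\subseteq T[k,\infty)$ for the temporal operators. For item~3, the subteams of $T$ satisfying $\alpha$ are those disjoint from $S$. So the second part of any witnessing split contains $S$, and $S\models\varphi$ by item~2. Conversely, if $S\models\varphi$, split $T$ into $T\setminus S$ and $S$.
\end{proof}

\section{Path Checking Under Synchronous Semantics}

We start with the lower bound.

\begin{lemma}\label{lem:hard}
$\TPC$ is $\PSPACE$-hard w.r.t.\ $\leqpm$-reductions.
\end{lemma}

\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\chi$ with $\chi$ in conjunctive normal form. We use the variables as atomic propositions. For a clause $C$ of $\chi$, let $C_0$ be the set of variables occurring negatively in $C$, and $C_1$ the set of those occurring positively. Thus $x_i\in C_b$ means that setting $x_i$ to $b$ makes a literal of $C$ true. Define
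\[
t_C=(C_0C_1)^\omega,\qquad
\varphi_n=\bot,\qquad
\varphi_{i-1}=
\begin{cases}
\F(x_i\lor\varphi_i)&\text{if }Q_i=\exists,\\
\G(x_i\lor\varphi_i)&\text{if }Q_i=\forall.
\end{cases}
\]
The reduction outputs $\varphi_0$ and the team $T$ of all $t_C$, which takes polynomial time.

Read $a\in\{0,1\}^i$ as an assignment to $x_1,\dots,x_i$. Let $\Phi_a$ be $Q_{i+1}x_{i+1}\cdots Q_nx_n\,\chi$ with these values substituted, and let
\[
T_a=\{t_C\mid a\text{ makes no literal of }C\text{ true}\}.
\]
We claim that, for all $0\le i\le n$, all $a\in\{0,1\}^i$, and all $k\ge0$,
\begin{equation}\label{eq:claim}
T_a[k,\infty)\models\varphi_i\quad\Longleftrightarrow\quad\Phi_a\text{ is true}.
\end{equation}
For $i=k=0$ this says that $T\models\varphi_0$ if and only if $\Phi$ is true, as required. We use downward induction on $i$.

\emph{Induction basis.} For $i=n$, both sides say that $T_a$ is empty.

\emph{Induction step.} Assume \eqref{eq:claim} for $i\geq1$, and let $a\in\{0,1\}^{i-1}$. Consider any time $j$ and put $b=j\bmod2$. Since $t_C(j)=C_b$, deleting from $T_a[j,\infty)$ the traces whose first letter contains $x_i$ leaves exactly $T_{ab}[j,\infty)$. By Lemma~\ref{lem:basic}(3) and the induction hypothesis,
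\[
T_a[j,\infty)\models x_i\lor\varphi_i
\quad\Longleftrightarrow\quad
T_{ab}[j,\infty)\models\varphi_i
\quad\Longleftrightarrow\quad
\Phi_{ab}\text{ is true}.
\]
As $j$ ranges over $k,k+1,\dots$, the bit $b$ takes both values. Hence $T_a[k,\infty)$ satisfies $\F(x_i\lor\varphi_i)$ if and only if at least one of $\Phi_{a0},\Phi_{a1}$ is true, and it satisfies $\G(x_i\lor\varphi_i)$ if and only if both are. This is \eqref{eq:claim} for $i-1$.
\end{proof}

\begin{example}
The matrix $(x_1\lor x_2)\land(\neg x_1\lor\neg x_2)$ yields the traces $(\emptyset\{x_1,x_2\})^\omega$ and $(\{x_1,x_2\}\emptyset)^\omega$. At any time, $x_1$ deletes exactly one of them, and the other carries $x_2$ at every second position. So the team satisfies $\G(x_1\lor\F(x_2\lor\bot))$ but not $\F(x_1\lor\G(x_2\lor\bot))$. Indeed, the matrix is true under $\forall x_1\exists x_2$ and false under $\exists x_1\forall x_2$.
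\end{example}

For the upper bound, it is enough to bound the quantifiers in the semantics.

\begin{lemma}\label{lem:upper}
$\TPC$ is in $\PSPACE$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $T\ne\emptyset$ be given. Let $s$ be the maximal prefix length, $\ell$ the product of the loop lengths, and $N=s+\ell$. The number $N$ has polynomially many bits. We decide statements $S[i,\infty)\models\psi$, for $S\subseteq T$ and subformulas $\psi$ of $\varphi$, by recursion along the semantics, starting with $T[0,\infty)\models\varphi$. The set $S$ is stored as a bit vector and $i$ in binary.

For a literal, we look up the letters $t(i)$. If $t=uv^\omega$, this letter is $u(i)$ for $i<|u|$ and $v((i-|u|)\bmod|v|)$ otherwise. The cases $\land$ and $\X$ are direct. For a disjunction, we try all pairs with $S_1\cup S_2=S$. The pairs $(S_1[i,\infty),S_2[i,\infty))$ are exactly the splits of $S[i,\infty)$, as one sees by taking preimages under the shift.

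For $\F,\G,\U,\R$, we try only $k<N$. This suffices because $S[i+k,\infty)=S[i+k-\ell,\infty)$ for $k\ge N$. So if some $k\ge N$ witnesses an $\F$- or $\U$-formula, or refutes a $\G$- or $\R$-formula, then so does $k-\ell$: it gives the same team and has fewer predecessors $k'$.

The recursion depth is at most the size $|\varphi|$ of the formula, so $i\le|\varphi|\cdot N$ throughout. Each level stores a constant number of bit vectors and counters. Hence polynomial space suffices.
\end{proof}

Lemmas~\ref{lem:hard} and~\ref{lem:upper} together give the main result of~\cite{KMVZ18}.

\begin{theorem}\label{thm:main}
$\TPC$ is $\PSPACE$-complete w.r.t.\ $\leqpm$-reductions.
\end{theorem}

\section{Extension to a Single Proposition}\label{sec:one}

The number of propositions in Lemma~\ref{lem:hard} grows with the input, as it does in the reduction of~\cite{KMVZ18}. This fits~\cite{KMVZ24}, where $\AP$ is infinite, but the preliminaries of~\cite{KMVZ18} fix a finite set. To cover that reading as well, we spell out each letter as a block of bits.

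\begin{theorem}\label{thm:one}
$\TPC$ is $\PSPACE$-complete w.r.t.\ $\leqpm$-reductions over every fixed non-empty set of atomic propositions.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} still applies. For hardness, fix a proposition $p$ and write $0$ and $1$ for the letters $\emptyset$ and $\{p\}$. Encode $A\subseteq\{x_1,\dots,x_n\}$ by the block
\[
h(A)=11\;0e_1\;0e_2\cdots0e_n\;0,\qquad\text{where }e_i=1\text{ iff }x_i\in A.
\]
It has length $m=2n+3$, and $e_i$ is at position $2i+1$, counting from $0$. In a concatenation of blocks, the factor $11$ starts exactly at the multiples of $m$. In the proof of Lemma~\ref{lem:hard}, now take $t_C=(h(C_0)h(C_1))^\omega$, $\varphi_n=\bot$, and
\[
\varphi_{i-1}=
\begin{cases}
\F\bigl(p\land\X p\land\theta_i\bigr)&\text{if }Q_i=\exists,\\
\G\bigl(\neg p\lor(\X\neg p\lor\theta_i)\bigr)&\text{if }Q_i=\forall,
\end{cases}
\qquad\text{where }\theta_i=\X^{2i+1}p\lor\varphi_i.
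\]
This is again computable in polynomial time. We prove \eqref{eq:claim} for the new traces and formulas. The induction basis is unchanged.

For the step, let $a\in\{0,1\}^{i-1}$. If $T_a$ is empty, then $a$ satisfies every clause, and both sides of \eqref{eq:claim} hold by Lemma~\ref{lem:basic}(1). Otherwise, we evaluate the arguments of $\F$ and $\G$ on $T_a[j,\infty)$.
\begin{itemize}
\item If $m$ does not divide $j$, no trace starts with $11$. The argument of $\F$ fails, as the team is non-empty. The argument of $\G$ holds by Lemma~\ref{lem:basic}(3) and~(1), as $\neg p$ and $\X\neg p$ together delete every trace.
\item If $j=qm$, every trace starts with $11$, so either argument holds if and only if $\theta_i$ does. With $b=q\bmod2$, the disjunct $\X^{2i+1}p$ leaves exactly $T_{ab}[j,\infty)$. By the induction hypothesis, $\theta_i$ holds if and only if $\Phi_{ab}$ is true.
\end{itemize}
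So only the times $j=qm$ matter, and both parities of $q$ occur beyond any $k$. As before, $\F$ and $\G$ therefore express $\exists x_i$ and $\forall x_i$.
\end{proof}

\section{Conclusion}

Synchronous team path checking is $\PSPACE$-hard because a team can hold the unsatisfied clauses of a formula while $\F$ and $\G$ play the two quantifiers. The proof shows that hardness persists under either of two restrictions.
\begin{enumerate}
\item All traces have an empty prefix and a loop of length two, and the formula is built from propositions and $\bot$ with $\lor$, $\F$, and $\G$ only.
\item There is only one atomic proposition.
\end{enumerate}
Both reductions depend on splitting the team. They do not address path checking for formulas without disjunction, which is listed as open in~\cite{KMVZ24}.

\end{document}
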